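\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Planar algebras of arbitrary group-type subfactors]
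{The planar algebras of arbitrary group-type subfactors and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{planar algebra, group-type subfactor, characteristic invariant, amenability}

\begin{abstract}
Let finite groups $H$ and $K$ act outerly on a II$_1$ factor $P$, and let $G$ be the group they generate in $\operatorname{Out}(P)$. We compute the planar algebra of $P^H\subset P\rtimes K$ without assuming that $G$ lifts to an action. It is a state sum model twisted by a class in the relative cohomology group $H^3(G,\{H,K\};\T)$. Every class occurs, and every subfactor with such a planar algebra comes from actions with the prescribed group and class. We determine exactly when two of these planar algebras are isomorphic. We also show that each of them belongs to exactly one hyperfinite subfactor if $G$ is amenable, and to continuum many otherwise.
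\end{abstract}

\maketitle

\section{Introduction}

Bisch and Haagerup \cite{BH} attached to outer actions of two finite groups $H$ and $K$ on a II$_1$ factor $P$ the \emph{group-type subfactor} $P^H\subset P\rtimes K$. Its growth properties are controlled by the group $G$ that $H$ and $K$ generate in $\operatorname{Out}(P)$. Bisch, Das and Ghosh \cite{BDG} computed its planar algebra under the hypothesis that the two actions are restrictions of a single outer action of $G$. They obtained a state sum model $P^{BH}$, and proved that any subfactor with this planar algebra has the form $P^H\subset P\rtimes K$ for some actions of $H$ and $K$. They postponed the general case.

It has long been understood that a $3$-cocycle enters in general. This is recorded in \cite[\S4]{Bu2} and in \cite{BDGR}, where the bimodule category is described and its tube algebra is computed. Diagonal subfactors with a cocycle are treated in \cite{BDG2}. When $G=HK$ and $H\cap K=\{e\}$, the actions on the hyperfinite factor were classified by Izumi and Kosaki \cite{IK}, see also \cite{Ma}. Their invariant lies in Kac cohomology, which is a relative cohomology group \cite{GM}. Burstein \cite{Bu1} constructed subfactor planar algebras as fixed points of automorphisms, phases included, of Jones' graph planar algebras \cite{J3}. Our model is a fixed point algebra of that kind.

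In this paper we remove the hypothesis of \cite{BDG} and classify the planar algebras that arise. To any pair of actions we attach a \emph{datum} $D=(G,H,K,E)$, where $E$ is an extension by $\T$ of the first homology of the coset graph, and to any datum a planar algebra $\cP(D)$. Our results are the following.
\begin{itemize}
\item[(1)] The planar algebra of $P^H\subset P\rtimes K$ is $\cP(D)$, and every datum occurs on the hyperfinite factor. Every subfactor with planar algebra $\cP(D)$ comes from actions whose datum is $D$ (section \ref{main}).
\item[(2)] Two data have isomorphic planar algebras if and only if they are related by an explicit duality along a finite abelian normal subgroup of $G$ contained in $HK$ (Theorem \ref{iso}). The isomorphism need not respect the intermediate subfactor, and irreducibility is not assumed.
\item[(3)] Up to isomorphism, $\cP(D)$ is the planar algebra of exactly one hyperfinite subfactor if $G$ is amenable, and of exactly $2^{\aleph_0}$ otherwise (Theorem \ref{count}).
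\end{itemize}

The duality in (2) is modelled on the description of Morita equivalent pointed fusion categories by Naidu \cite{Na} and Uribe \cite{Ur}. Here $G$ may be infinite, and we must also decide which Morita equivalences preserve the subfactor. The amenable half of (3) follows from Popa's classification theorem. Uncountable families with a common standard invariant were found for certain property (T) groups in \cite{BNP}, and even unclassifiable families for certain free products in \cite{BV}. Brothier and Vaes \cite[Theorem B]{BV} also gave uncountably many non outer conjugate actions of every nonamenable group. These results concern genuine actions of $G$, whereas (3) covers every datum.

The paper is arranged as follows. Section \ref{basics} collects the facts we quote. We define $\cP(D)$ in section \ref{abstract}, and build the Jones tower from paths in the Bass--Serre tree of $H*K$ in section \ref{tower}. Sections \ref{main}, \ref{duality} and \ref{hyper} contain the proofs of (1), (2) and (3). Section \ref{examples} has two examples. The first shows that the planar algebra can differ from $P^{BH}$ even if the obstruction in $H^3(G,\T)$ vanishes. The second gives continuum many irreducible amenable planar algebras of index $6$ with the same principal graphs.

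\section{Background on planar algebras and bimodules}\label{basics}

We use the conventions of \cite{J2} and \cite{BDG}. A box of color $n$ has $n$ strings on top and $n$ at the bottom, and the region on its left is unshaded. For an extremal subfactor $N\subset M$ of index $\delta^2$ with tower $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$, the planar algebra has $n$-box space $N'\cap M_{n-1}$. We need three standard facts.

\smallskip\noindent
{\bf Fact 1} (\cite[Theorem 4.2.1]{J2}, \cite{KLS}). Let $\cP$ be a $*$-planar algebra. A family of $*$-algebra isomorphisms $N'\cap M_{n-1}\to\cP_n$ compatible with the inclusions is an isomorphism of planar algebras provided that it carries $\delta e_n$ to the Jones projection tangles, and $\delta$ times the trace-preserving expectations onto $N'\cap M_{n-2}$ and $M'\cap M_{n-1}$ to the right and left expectation tangles.

\smallskip\noindent
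{\bf Fact 2} (\cite{J1}, \cite{Su}). In the crossed product of a II$_1$ factor $P$ by an outer cocycle action of a finite group, the canonical unitaries can be multiplied by unitaries of $P$ so as to form a representation of the group.

\smallskip\noindent
{\bf Fact 3} (\cite{Bi}, \cite{Mu}, \cite{DGG}, \cite{CHJP}). An isomorphism between the planar algebras of two extremal subfactors induces a unitary tensor equivalence between the categories of $N$--$N$ bimodules generated by $L^2(M)$, which matches the Q-systems $L^2(M)$. Intermediate algebras $P$ correspond to unital sub-Q-systems $L^2(P)$, and $P$--$P$ bimodules to bimodules over this Q-system. Hence the equivalence matches intermediate subfactors, and induces a unitary tensor equivalence of $P$--$P$ bimodules that matches the Q-systems $L^2(M)$, and also the Q-systems $L^2(P)\otimes_NL^2(P)=L^2(\langle P,e_N\rangle)$.

\smallskip
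We write relative tensor products of bimodules by juxtaposition and put $\langle\cY,\cZ\rangle=\dim\operatorname{Hom}(\cY,\cZ)$. The index of a bimodule is the product of its left and right dimensions. A bimodule of finite index defines a subfactor, namely the left action inside the commutant of the right action. Tensoring on either side with an invertible bimodule amplifies this subfactor and does not change its planar algebra. The subfactor $P^H\subset P\rtimes K$ is defined by the $P^H$--$P^K$ bimodule $L^2(P)$.

\section{A twisted state sum planar algebra}\label{abstract}

Let $G$ be generated by finite subgroups $H$ and $K$. Put $\Gamma=H*K$, and let $F$ be the kernel of $\pi:\Gamma\to G$. The sets $H\cap K$ and $HK$ are always formed in $G$.

The Bass--Serre tree $\mathcal T$ has edge set $\Gamma$, even vertices $\Gamma/H$ and odd vertices $\Gamma/K$. The edge $\gamma$ goes from $\gamma H$ to $\gamma K$. The group $F$ acts freely on $\mathcal T$, so it is free. The quotient $X=F\backslash\mathcal T$ has edge set $G$ and vertex set $G/H\sqcup G/K$. Put $\Lambda=H_1(X)$, so that
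\begin{equation}\label{res}
0\to\Lambda\to\Z[G]\to\Z[G/H]\oplus\Z[G/K]\to\Z\to0
\end{equation}
is exact. For $f\in F$, let $[f]\in\Lambda$ be the class of the image of a path from $fv$ to $v$, where $v$ is any vertex of $\mathcal T$. This identifies the $G$-modules $F/[F,F]$ and $\Lambda$.

\begin{definition}
A \emph{datum} $D=(G,H,K,E)$ consists of $G,H,K$ as above and an extension of $G$-modules $1\to\T\to E\to\Lambda\to1$, with $G$ acting trivially on $\T$. An isomorphism of data is an isomorphism of the triples $(G,H,K)$ together with a compatible isomorphism of the extensions that is the identity on $\T$. The datum is \emph{split} if $E$ splits equivariantly.
\end{definition}

The fibre product $\wt F=F\times_\Lambda E$ is a central extension of $F$ by $\T$. It carries an action of $\Gamma$ that fixes $\T$ and lifts conjugation, and $f\in F$ acts as conjugation by any of its lifts. Conversely, every $\wt F$ with these properties comes from the datum with $E=\wt F/[\wt F,\wt F]$, because $F$ is free and so $\wt F\cong F\times\T$ as a group. We use both descriptions.

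Outer actions of $H$ and $K$ on $P$ combine to an action $\alpha$ of $\Gamma$. Its \emph{datum} is given by
\[
F=\alpha^{-1}(\operatorname{Inn}P),\qquad G=\Gamma/F,\qquad
\wt F=\{(f,u)\in F\times\cU(P):\alpha_f=\Ad u\},
\]
with $\gamma(f,u)=(\gamma f\gamma^{-1},\alpha_\gamma(u))$. This is the characteristic invariant of $\alpha$ in the sense of \cite{J1}. Under the hypothesis of \cite{BDG} the datum is split, by $f\mapsto(f,1)$.

\begin{remark}\label{ext}
Since $\T$ is divisible, the extensions $E$ are classified by
\[
\operatorname{Ext}^1_G(\Lambda,\T)=\operatorname{Hom}(H_1(G,\Lambda),\T).
\]
By \eqref{res}, this is the relative cohomology group $H^3(G,\{H,K\};\T)$. With coefficients in $\T$, it fits in the exact sequence
\[
H^2(G)\to H^2(H)\oplus H^2(K)\to H^3(G,\{H,K\})\to H^3(G)\to H^3(H)\oplus H^3(K).
\]
\end{remark}

\subsection*{The vector spaces:}
Let $\cL$ be the quotient of the group algebra $\C[E]$ in which each $z\in\T$ is identified with the scalar $z$. It is a \emph{commutative} $*$-algebra with an action of $G$, and $\cL=\bigoplus_{\lambda\in\Lambda}\cL_\lambda$ with one-dimensional summands.

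A \emph{loop} of length $2n>0$ is a closed edge path $\ell=(g_1,\dots,g_{2n})$ in $X$ starting at an even vertex. Its homology class is $[\ell]=g_1-g_2+\dots-g_{2n}$. A loop of length $0$ is a vertex, even or odd according to the shading, and has class $0$. Let $\cP_n(D)$ be the space of functions $x$ on loops of length $2n$ such that
\[
x(\ell)\in\cL_{[\ell]},\qquad x(g\ell)=g\,x(\ell)\quad(g\in G).
\]
Then $\cP_0=\C$. For $n\ge1$ the group $G$ acts freely on loops. The orbits correspond to the words $s=(k_1,h_1,\dots,k_n,h_n)$ with product $e$ in $G$, through $\ell_s=(e,k_1,k_1h_1,\dots)$. So $\dim\cP_n$ is the number of these words. In particular $\dim\cP_1=|H\cap K|$.

\subsection*{Action of tangles:}
A \emph{state} $\sigma$ on a tangle $T$ labels the unshaded regions by even vertices of $X$, the shaded regions by odd vertices, and each string by an edge joining the labels on its two sides. Reading clockwise, we get a loop $\partial_0\sigma$ at the external box and loops $\partial_1\sigma,\dots,\partial_b\sigma$ at the internal boxes.

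Put $\kappa=(|K|/|H|)^{1/4}$. Let $p(T)$ be the product, over the local extrema of the strings, of $\kappa$ if the concave side is shaded and $\kappa^{-1}$ otherwise. Define
\begin{equation}\label{Z}
Z_T(x_1,\dots,x_b)(\ell)=p(T)\sum_{\sigma:\ \partial_0\sigma=\ell}\ \prod_{i=1}^bx_i(\partial_i\sigma).
\end{equation}
Define $x^*(\ell)=x(\ell^{\rm rev})^*$, where $\ell^{\rm rev}$ is the reversed loop.

\begin{proposition}
With these operations $\cP(D)$ is a $*$-planar algebra of modulus $\delta=\sqrt{|H||K|}$.
\end{proposition}

\begin{proof}
The sum \eqref{Z} is finite because $X$ is locally finite. A string that joins an internal box to the external box has endpoints of equal parity. Every other string with endpoints joins points of opposite parity. Therefore $[\partial_0\sigma]=\sum_{i\geq1}[\partial_i\sigma]$, and \eqref{Z} lies in $\cL_{[\ell]}$. It is equivariant because $G$ permutes the states.

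The number $p(T)$ is the one in \cite[\S3]{BDG}. It is invariant under isotopy and multiplicative under substitution. A state on a composite tangle is a pair of states that agree along the glued box. Since $\cL$ is commutative, $Z$ is compatible with substitution and with renumbering. Reflection preserves $p(T)$ and reverses all loops, so $Z$ is compatible with $*$. A closed string with empty interior contributes $|H|\kappa^2=\delta$ or $|K|\kappa^{-2}=\delta$.
\end{proof}

\begin{remark}
Choose a homomorphic section $j:\Lambda\to E$ and put $\chi_g(\lambda)=(g\,j(\lambda))\,j(g\lambda)^{-1}\in\T$. Let $x_s\in\cP_n$ be supported on the orbit of $\ell_s$, with $x_s(\ell_s)=j([\ell_s])$. The coefficient of $x_{s_0}$ in $Z_T(x_{s_1},\dots,x_{s_b})$ is
\[
p(T)\sum_\sigma\ \prod_{i=1}^b\chi_{g_i}([\ell_{s_i}]),
\]
where the sum runs over the states with $\partial_0\sigma=\ell_{s_0}$ and $\partial_i\sigma=g_i\ell_{s_i}$ for some $g_i\in G$. So the twist contributes one phase for each internal box.
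\end{remark}

\begin{remark}\label{structure}
Write a loop as a pair $(\xi,\eta)$ of paths of length $n$ with the same origin and the same end. Let $d_n=|H|$ for even $n$ and $d_n=|K|$ for odd $n$. Let $\xi^k$ be the path obtained from $\xi$ by replacing its first edge $\xi_1$ by $\xi_1k$. Formula \eqref{Z} gives the following.
\begin{itemize}
\item[(i)] The product is $(xy)(\xi,\eta)=\sum_\zeta x(\xi,\zeta)y(\zeta,\eta)$, and $x^*(\xi,\eta)=x(\eta,\xi)^*$.
\item[(ii)] The inclusion $\cP_n\subset\cP_{n+1}$ is $x(\xi a,\eta b)=\delta_{a,b}\,x(\xi,\eta)$.
\item[(iii)] The Jones projection tangle in $\cP_{n+1}$ has value $\delta/d_{n-1}$ on the pairs $(\xi aa,\xi bb)$, and $0$ elsewhere.
\item[(iv)] The right expectation of $x\in\cP_{n+1}$ is $(\xi,\eta)\mapsto\delta d_n^{-1}\sum_ax(\xi a,\eta a)$.
\item[(v)] The left expectation of $x\in\cP_n$ is $(\xi,\eta)\mapsto\delta\,|K|^{-1}\delta_{\xi_1,\eta_1}\sum_{k\in K}x(\xi^k,\eta^k)$.
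\end{itemize}
\end{remark}

\section{The Jones tower and its relative commutants}\label{tower}

Fix an action $\alpha$ on $P$ with datum $D$, and put $N=P^H$ and $M=P\rtimes K$. Let $\Omega_n$ be the set of paths of length $n$ in $\mathcal T$ that start at an even vertex. Backtracking is allowed. Let $\cM_n$ be the $*$-algebra of matrices $x(\xi,\eta)\in P$, indexed by the pairs in $\Omega_n$ with a common end, such that
\[
x(\gamma\xi,\gamma\eta)=\alpha_\gamma(x(\xi,\eta))\qquad(\gamma\in\Gamma).
\]
Embed $\cM_n$ in $\cM_{n+1}$ by the formula in Remark \ref{structure}(ii). Let $e_n\in\cM_{n+1}$ have the entry $1/d_{n-1}$ at the pairs $(\xi aa,\xi bb)$, and $0$ elsewhere.

\begin{proposition}\label{jones}
$\cM_0\subset\cM_1\subset\cdots$ is the Jones tower of $N\subset M$, with Jones projections $e_n$. The trace-preserving expectation onto $\cM_n$ of $x\in\cM_{n+1}$ is
\begin{equation}\label{exp}
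\E(x)(\xi,\eta)=d_n^{-1}\sum_ax(\xi a,\eta a).
\end{equation}
\end{proposition}

\begin{proof}
An element of $\cM_n$ is determined by its block over one end vertex, which we choose with stabilizer $L=H$ or $K$. Thus $\cM_0=P^H$. For $n\ge1$ the group $L$ acts freely on the paths ending at this vertex, so $\cM_n$ is a matrix algebra over $P\rtimes L$. Hence each $\cM_n$ is a II$_1$ factor. Its trace is the average of $\tau(x(\xi,\xi))$ over the finite set $\Gamma\backslash\Omega_n$, and \eqref{exp} follows.

We identify $\cM_1$ with $P\rtimes K$ as follows. An element $y\in P$ is the diagonal matrix with entries $\alpha_\gamma(y)$, and the canonical unitaries are $w_k(\gamma,\gamma')=\delta_{\gamma k,\gamma'}$. Then $\cM_0\subset\cM_1$ is $N\subset M$.

Matrix multiplication shows that $e_n$ is a projection commuting with $\cM_{n-1}$, and that
\[
e_nxe_n=\E(x)e_n\ \ (x\in\cM_n),\qquad \E(e_n)=\delta^{-2},\qquad e_n\cM_{n+1}e_n=\cM_{n-1}e_n.
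\]
Suppose inductively that $[\cM_n:\cM_{n-1}]=\delta^2$, and let $(b_i)$ be a Pimsner--Popa basis \cite{PiPo} for this inclusion. Then $\sum b_ie_nb_i^*$ is a projection of trace $1$, so it equals $1$. Consequently $\cM_{n+1}$ is the span of $\cM_ne_n\cM_{n+1}e_n\cM_n$, which is the span of $\cM_ne_n\cM_n$. So $\cM_{n+1}$ is the basic construction \cite[Lemma 4.1]{BDG}, and its index over $\cM_n$ is $\delta^2$.
\end{proof}

For $f\in F$, let $I_f\subset P$ be the line spanned by the unitaries that implement $\alpha_f$. The quotient map $\wt F\to E$ gives linear bijections $\iota_f:I_f\to\cL_{[f]}$ with
\begin{equation}\label{iota}
\iota_{ff'}(zz')=\iota_f(z)\iota_{f'}(z'),\quad
\iota_{f^{-1}}(z^*)=\iota_f(z)^*,\quad
\iota_{\gamma f\gamma^{-1}}(\alpha_\gamma(z))=\pi(\gamma)\iota_f(z).
\end{equation}

\begin{lemma}\label{inter}
Let $L=H$ or $K$, and let $\gamma,\gamma'\in\Gamma$. The space of $z\in P$ with $\alpha_\gamma(y)z=z\alpha_{\gamma'}(y)$ for all $y\in P^L$ is $I_f$ if some $f\in F$ satisfies $f\gamma'L=\gamma L$. Such an $f$ is unique. If there is none, the space is zero.
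\end{lemma}

\begin{proof}
Uniqueness holds because $F$ acts freely on $\mathcal T$, and $I_f$ clearly consists of solutions. Since $P^L\subset P$ is irreducible, a nonzero solution is a multiple of a unitary $u$. The automorphism $\alpha_\gamma^{-1}\circ\Ad u\circ\alpha_{\gamma'}$ fixes $P^L$ pointwise, so it equals $\alpha_l$ for some $l\in L$ \cite[Corollary 4.7]{BDG}. Then $f=\gamma l\gamma'^{-1}$ satisfies $\alpha_f=\Ad u$ and $f\gamma'L=\gamma L$.
\end{proof}

\begin{proposition}\label{comm}
There are $*$-isomorphisms $\Psi:N'\cap\cM_n\to\cP_n(D)$, compatible with the inclusions, which carry the trace-preserving expectation onto $M'\cap\cM_n$ to $\delta^{-1}$ times the left expectation tangle.
\end{proposition}

\begin{proof}
Write $o(\xi)$ for the origin of $\xi$, and $\bar\xi$ for its image in $X$. An element $y\in N$ is the diagonal matrix with entry $\alpha_\gamma(y)$ at the paths with origin $\gamma H$. By Lemma \ref{inter}, $x\in\cM_n$ commutes with $N$ if and only if
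\begin{itemize}
\item $x(\xi,\eta)=0$ when $\bar\xi$ and $\bar\eta$ have different origins, and
\item $x(\xi,\eta)\in I_f$ when $f\in F$ and $f\,o(\eta)=o(\xi)$.
\end{itemize}
In the second case $(\bar\xi,\bar\eta)$ is a loop of class $[f]$. We put $\Psi(x)(\bar\xi,\bar\eta)=\iota_f(x(\xi,\eta))$. Every loop lifts to a pair with a common end, uniquely up to $F$. So \eqref{iota} shows that $\Psi$ is a well-defined bijection onto $\cP_n(D)$. Paths in $X$ lift uniquely once their end is lifted. Hence \eqref{iota} also shows that $\Psi$ preserves products, adjoints and inclusions.

Let $n\geq1$. An element $y\in P$ has the diagonal entries $\alpha_{\xi_1}(y)$. A nonzero entry $x(\xi,\eta)\in I_f$ intertwines these if and only if $\alpha_{\xi_1}=\alpha_{f\eta_1}$. As $\xi_1^{-1}f\eta_1\in H$, this means $\xi_1=f\eta_1$, or equivalently $\bar\xi_1=\bar\eta_1$. Different orbits of entries are orthogonal for the trace. So the expectation onto $P'\cap\cM_n$ deletes the entries with $\bar\xi_1\ne\bar\eta_1$. The expectation onto $M'\cap\cM_n$ is obtained by then averaging over $\Ad w_k$. Since $(w_kxw_k^*)(\xi,\eta)=x(\xi^k,\eta^k)$, the claim follows from Remark \ref{structure}(v).
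\end{proof}

\section{The planar algebra of an arbitrary group-type subfactor}\label{main}

\begin{theorem}\label{forward}
Let $H$ and $K$ act outerly on a II$_1$ factor $P$, with datum $D$. Then the planar algebra of $P^H\subset P\rtimes K$ is isomorphic to $\cP(D)$.
\end{theorem}

\begin{proof}
By Proposition \ref{comm} and Remark \ref{structure}(v), the expectation of $e_1$ onto $M'\cap\cM_2$ is $\delta^{-2}$. So the subfactor is extremal. Propositions \ref{jones} and \ref{comm} and Remark \ref{structure} show that $\Psi$ satisfies the hypotheses of Fact 1.
\end{proof}

In particular, for split $D$ the planar algebra $\cP(D)$ is $P^{BH}$, by \cite[Theorem 5.1]{BDG}. The next construction adapts the usual way of realizing a characteristic invariant \cite{J1}, \cite{Su}.

\begin{proposition}\label{model}
Every datum is the datum of a pair of outer actions on the hyperfinite II$_1$ factor $R$.
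\end{proposition}

\begin{proof}
The group $\Gamma_1=\Gamma/[F,F]$ contains $\Lambda$. Let $\sigma$ be its Bernoulli action on $R_1=R^{\otimes\Gamma_1}$, which is outer. Then $P_0=R_1\rtimes\Lambda$ is a hyperfinite II$_1$ factor, since $\Lambda$ is abelian. As $E\cong\Lambda\times\T$ as a group, we can label the scalar multiples of the canonical unitaries as $u_\varepsilon$, $\varepsilon\in E$, with $u_\varepsilon u_{\varepsilon'}=u_{\varepsilon\varepsilon'}$ and $u_z=z$ for $z\in\T$. The formula
\[
\alpha_\gamma(yu_\varepsilon)=\sigma_\gamma(y)\,u_{\pi(\gamma)\varepsilon}\qquad(y\in R_1)
\]
defines a trace-preserving action of $\Gamma$ on $P_0$.

If $f\in F$ and $\varepsilon$ lies over $[f]$, then $\alpha_f=\Ad u_\varepsilon$. Conversely, suppose $\alpha_\gamma=\Ad u$. A nonzero Fourier coefficient of $u$ shows that $\sigma_\gamma\sigma_\lambda^{-1}$ is inner for some $\lambda\in\Lambda$, so $\gamma\in F$. Thus $H$ and $K$ act outerly, and $\wt F=\{(f,u_\varepsilon)\}=F\times_\Lambda E$ equivariantly.
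\end{proof}

Let $J_\gamma$ denote the invertible $P$--$P$ bimodule $L^2(P)w_\gamma\subset L^2(P\rtimes\Gamma)$. Its isomorphism class depends only on $g=\pi(\gamma)$, and we also write it as $J_g$.

\begin{lemma}\label{cat}
Let $H,K$ act outerly on $P$, and $H_1,K_1$ on $P_1$. Suppose that a unitary tensor equivalence $\Phi$ between full tensor subcategories of bimodules carries the Q-systems $L^2(P\rtimes H)$ and $L^2(P\rtimes K)$ to Q-systems isomorphic to $L^2(P_1\rtimes H_1)$ and $L^2(P_1\rtimes K_1)$. Then the two data are isomorphic.
\end{lemma}

\begin{proof}
Multiplication gives associative unitaries $J_\gamma J_{\gamma'}\to J_{\gamma\gamma'}$. The hypothesis identifies $H$ with $H_1$ and $K$ with $K_1$. It also gives unitaries $\Phi(J_l)\to J^1_l$, for $l$ in $H$ or $K$, that respect the units and the multiplication within each group. Tensoring along reduced words gives unitaries $\Phi(J_\gamma)\to J^1_\gamma$ for all $\gamma\in\Gamma$. By induction on word length, these respect all the multiplication maps.

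Now $(f,u)\in\wt F$ corresponds to the unitary bimodule map $t:J_f\to J_e$, $yw_f\mapsto yu$, and every unitary bimodule map $J_f\to J_e$ has this form. The product in $\wt F$ is $t\otimes t'$, and $\gamma$ acts by $t\mapsto 1_{J_\gamma}\otimes t\otimes1_{J_{\gamma^{-1}}}$. All this structure is preserved by $\Phi$.
\end{proof}

\begin{theorem}\label{converse}
Let $N\subset M$ be a subfactor with planar algebra isomorphic to $\cP(D)$. Then there are an intermediate subfactor $P$ and outer actions of $H$ and $K$ on $P$, with datum isomorphic to $D$, such that $N=P^H$ and $M=P\rtimes K$.
\end{theorem}

\begin{proof}
Apply Fact 3 to $N\subset M$ and the subfactor of Proposition \ref{model}. We obtain an intermediate subfactor $P$ such that the Q-systems $L^2(M)$ and $L^2(\langle P,e_N\rangle)$ correspond to $L^2(P_0\rtimes K)$ and $L^2(P_0\rtimes H)$.

In particular $L^2(M)$ is a direct sum of inequivalent invertible $P$--$P$ bimodules that multiply according to $K$, and $P'\cap M=\C$. Each summand has finite order, so it has left and right dimension $1$. It is therefore generated by a unitary of $M$ that normalizes $P$. By Fact 2, $M=P\rtimes K$.

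In the same way $\langle P,e_N\rangle=P\rtimes H$, with canonical unitaries $w_h$. The projections $e_N$ and $|H|^{-1}\sum w_h$ both have expectation $|H|^{-1}$ onto $P$. So they are conjugate by a unitary of $P$ \cite[Corollary 1.8]{PiPo}, and after conjugating the $w_h$ we may assume that they are equal. Then $N=P\cap\{e_N\}'=P^H$. Lemma \ref{cat} identifies the datum.
\end{proof}

\section{Isomorphisms between group-type planar algebras}\label{duality}

The datum is not always determined by the planar algebra. For example, $P^{\Z/2}\subset P$ is also a crossed product inclusion. We now describe all such coincidences. Throughout, $L$ stands for $H$ or $K$.

\begin{definition}
A \emph{Fourier triple} $(A,U,\rho)$ for $D$ consists of:
\begin{itemize}
\item[(i)] A finite abelian normal subgroup $A$ of $G$. We put $\Gamma_A=\pi^{-1}(A)$.
\item[(ii)] A central extension $U\to\Gamma_A$, $u\mapsto\bar u$, by $\T$ whose restriction to $F$ is $\wt F$. We require that conjugation by $u$ acts on $\wt F$ as $\bar u$ does. We also require that for each $\gamma\in\Gamma$ some automorphism $\theta$ of $U$ agrees with $\gamma$ on $\wt F$ and induces $\Ad\gamma$ on $\Gamma_A$.
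\item[(iii)] For $L=H,K$, an irreducible unitary representation $\rho_L$ of $U_L=\{u\in U:\bar u\in L\}$ on a space $V_L$, with $\rho_L(z)=z$ for $z\in\T$.
\end{itemize}
\end{definition}

\subsection*{The dual datum:}
Let $W$ be the group of all pairs $\omega=(\gamma,\theta)$ as in (ii). It acts on $U$, and it is an extension of $\Gamma$ by the dual group $\widehat A$. The homomorphism $\partial:U\to W$, $\partial u=(\bar u,\Ad u)$, has kernel $\T$ and normal image. The quotient $W/\partial U$ is an extension of $G/A$ by $\widehat A$. Put
\[
S_L=\{(\omega,d)\in W\times\cU(V_L):\ \omega\text{ lies over }L,\ \ d\rho_L(u)d^*=\rho_L(\omega u)\text{ for }u\in U_L\}.
\]
The map $u\mapsto(\partial u,\rho_L(u))$ embeds $U_L$ as a normal subgroup of $S_L$. By Schur's lemma, $L^\vee=S_L/U_L$ embeds in $W/\partial U$. Let $G^\vee$ be the subgroup generated by $H^\vee$ and $K^\vee$.

Let $S=S_H*S_K$. We have homomorphisms $s\mapsto\omega_s\in W$ and $s\mapsto\bar s\in H^\vee*K^\vee$. The group $S$ acts on
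\[
\Sigma=\{(s,u)\in S\times U:\omega_s=\partial u\}\qquad\text{by}\qquad t(s,u)=(tst^{-1},\omega_tu).
\]
Let $\Sigma_0$ be the subgroup generated by the $S$-translates of the elements $(u,u)$, for $u\in U_H$ or $u\in U_K$. It is normal, since conjugation by $(s,u)$ is translation by $s$. The \emph{dual datum} $D^\vee$ is given by the groups $G^\vee,H^\vee,K^\vee$ and by
\[
\wt F^\vee=\Sigma/\Sigma_0,
\]
with the map $(s,u)\mapsto\bar s$ and with $\T=\{(e,z)\}$. Lemma \ref{dual} below shows that this is a datum. For $A=\{e\}$ we get $D^\vee=D$.

The orders of the new groups are easy to compute. Since $A\cap L$ is abelian, any two choices of $\rho_L$ differ by a character of $A\cap L$. So $\widehat A$ permutes their classes transitively, and there are $r_L=|A\cap L|/m_L^2$ classes, where $m_L=\dim V_L$. The group $S_L/\T$ is the stabilizer of one class in a group of order $|A||L|$. Therefore
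\begin{equation}\label{order}
|L^\vee|=\frac{|A|\,|L|\,m_L^2}{|A\cap L|^2}.
\end{equation}
We call the triple \emph{admissible} if
\[
A\subset HK,\qquad |H^\vee||K^\vee|=|H||K|,\qquad|H^\vee\cap K^\vee|=|H\cap K|.
\]

\subsection*{Realizing the dual:}
Let $\alpha$ be an action on $P$ with datum $D$, and fix a Fourier triple. Let $Q$ be the $*$-algebra generated by $P$ and a unitary representation $u\mapsto\hat u$ of $U$, subject to
\[
\hat uy\hat u^*=\alpha_{\bar u}(y)\quad(y\in P),\qquad\hat u=v\quad\text{for }u=(f,v)\in\wt F.
\]
Choosing one element of $U$ over each $a\in A$ exhibits $Q$ as the crossed product of $P$ by an outer cocycle action of $A$. So $Q$ is a II$_1$ factor.

The group $W$ acts on $Q$ by $(\gamma,\theta)(y\hat u)=\alpha_\gamma(y)\widehat{\theta(u)}$, and $\widehat A$ acts by the dual action. If $(\gamma,\theta)$ acts as $\Ad z$, then the Fourier expansion of $z$ shows that $z=\hat u$ for some $u$ with $\bar u=\gamma$. As the dual action is faithful, $(\gamma,\theta)=\partial u$. Thus
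\begin{equation}\label{outer}
\omega\text{ acts as }\Ad z\iff\omega=\partial u\text{ and }z=\hat u\text{ for some }u\in U.
\end{equation}

By Lemma \ref{inter}, $\mathcal D_L=(P^L)'\cap Q$ is spanned by the $\hat u$ with $u\in U_L$. It is a twisted group algebra of $A\cap L$. Its simple modules are the possible choices of $V_L$. Consider the $Q$--$P^L$ bimodule
\[
\cY_L=L^2(Q)\otimes_{\mathcal D_L}V_L\cong L^2(Q)e_L,
\]
where $e_L\in\mathcal D_L$ is a minimal projection in the block of $V_L$.

\begin{lemma}\label{dual}
There are outer actions of $H^\vee$ and $K^\vee$ on $Q$, with datum $D^\vee$, such that the commutant of the right action of $P^L$ on $\cY_L$ is $Q\rtimes L^\vee$.
\end{lemma}

\begin{proof}
The formula $\Pi(\omega,d)(\xi\otimes v)=\omega(\xi)\otimes dv$ defines a unitary representation of $S_L$ on $\cY_L$ that commutes with $P^L$. The operator $\Pi(s)$ implements $\omega_s$ on $Q$. For $u\in U_L$, the operator $\Pi(u)$ is left multiplication by $\hat u$. By \eqref{outer}, $Q$ and $\Pi(S_L)$ generate a crossed product by an outer cocycle action of $L^\vee$.

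The $Q$--$P^L$ bimodule $L^2(Q)$ has index $|A||L|$. It is a sum of $r_Lm_L$ bimodules, each obtained from $\cY_L$ by twisting the left action by an element of $\widehat A$. So $\cY_L$ has index $|A||L|/(r_Lm_L)^2$, which is $|L^\vee|$ by \eqref{order}. Hence the cocycle crossed product is the whole commutant.

By Fact 2 there are unitaries $c(s)\in Q$ such that $s\mapsto c(s)\Pi(s)$ is a representation of $S_L$ that is trivial on $U_L$. This means
\[
c(st)=c(s)\,\omega_s(c(t)),\qquad c(u)=\hat u^*\quad(u\in U_L).
\]
The cocycles on $S_H$ and $S_K$ extend to a cocycle $c$ on the free product $S$. The action $\beta_s=\Ad c(s)\circ\omega_s$ factors through $H^\vee*K^\vee$, and the commutant above is $Q\rtimes_\beta L^\vee$.

It remains to compute the datum of $\beta$. By \eqref{outer}, its group is $G^\vee$, and the map
\[
\Sigma\to\wt F_\beta,\qquad(s,u)\mapsto(\bar s,\,c(s)\hat u)
\]
is surjective. The cocycle identity shows that this map is an $S$-equivariant homomorphism, and it is trivial on $\Sigma_0$. Let $(s,u)$ be in its kernel. Then $s$ is a product of conjugates of elements of $U_H$ and $U_K$, so modulo $\Sigma_0$ we may assume $s=e$. Then $u\in\T$, and so $u=1$. Thus $\wt F_\beta=\Sigma/\Sigma_0$.
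\end{proof}

\begin{theorem}\label{iso}
Let $D$ and $D_1$ be data. Then $\cP(D)\cong\cP(D_1)$ if and only if $D_1$ is isomorphic to the dual of $D$ along an admissible Fourier triple.
\end{theorem}

\begin{proof}
Realize $D$ on $P$ by Proposition \ref{model}. Let $\cX_L$ be $L^2(P)$, regarded as a $P$--$P^L$ bimodule, so that
\[
\cX_L\ol\cX_L\cong\bigoplus_{l\in L}J_l,\qquad J_l\cX_L\cong\cX_L\quad(l\in L).
\]
The bimodule $\cX=\ol\cX_H\cX_K$ has planar algebra $\cP(D)$. It has index $|H||K|$, and $\langle\cX,\cX\rangle=|H\cap K|$.

\smallskip\noindent\emph{Sufficiency.}
Take an admissible triple and put $\cY=\ol\cY_H\cY_K$. By Lemma \ref{dual}, $\cY_L$ differs from the $Q$--$Q^{L^\vee}$ bimodule $L^2(Q)$ by an invertible bimodule on the right. So $\cY$ has planar algebra $\cP(D^\vee)$. By admissibility, it has index $|H||K|$, and $\langle\cY,\cY\rangle=|H\cap K|$. We show that $\cY\cong\cX$.

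We have $\cY=e_HL^2(Q)e_K\subset\bigoplus_{a\in A}\ol\cX_HJ_a\cX_K$. Each summand is isomorphic to $\cX$, because $A\subset HK$. So $\cX_H\cY\ol\cX_K$ is a sum of bimodules $J_g$ with $g\in HK$. It is unchanged by $J_h$ on the left and by $J_k$ on the right. Hence all these $J_g$ have the same multiplicity, which is $m=\langle\cX,\cY\rangle$ by Frobenius reciprocity. Comparing indices gives $m|HK|=|H||K|$, that is, $m=|H\cap K|$. Therefore
\[
\langle\cX,\cX\rangle=\langle\cX,\cY\rangle=\langle\cY,\cY\rangle.
\]
So the multiplicities of the irreducible summands of $\cX$ and $\cY$ agree.

\smallskip\noindent\emph{Necessity.}
By Theorem \ref{converse}, $P^H=Q_1^{H_1}$ and $P\rtimes K=Q_1\rtimes K_1$ for actions with datum $D_1$. Let $\cZ_H$ be $L^2(Q_1)$ as a $Q_1$--$P^H$ bimodule, and let $\cZ_K$ be $L^2(P)$ as a $Q_1$--$P^K$ bimodule. Both are irreducible, the Q-system $\cZ_L\ol\cZ_L$ is $L^2(Q_1\rtimes L_1)$, and
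\begin{equation}\label{same}
\ol\cZ_H\cZ_K\cong\ol\cX_H\cX_K.
\end{equation}
By Frobenius reciprocity, $\cZ_H\ol\cX_H$ and $\cZ_K\ol\cX_K$ have a common irreducible summand $\cZ$. Using \eqref{same} we get, for $l$ in $H$ or in $K$,
\begin{align}
\ol\cZ\cZ&\subset\cX_H\ol\cZ_H\cZ_K\ol\cX_K\cong(\cX_H\ol\cX_H)(\cX_K\ol\cX_K),\label{one}\\
\cZ J_l\ol\cZ&\subset\cZ_H\ol\cX_HJ_l\cX_K\ol\cZ_K\cong(\cZ_H\ol\cZ_H)(\cZ_K\ol\cZ_K).\label{two}
\end{align}
Both right-hand sides are sums of invertible bimodules.

Let $Q\supset P$ be the factor whose right action on $\cZ$ is the commutant of $Q_1$. Then $\cZ$ is an invertible $Q_1$--$Q$ bimodule. We tensor $\cZ$, $\cZ_H$ and $\cZ_K$ on the left with its inverse. This changes the Q-systems $\cZ_L\ol\cZ_L$ by a unitary tensor equivalence, and $\cZ$ becomes $L^2(Q)$ as a $Q$--$P$ bimodule.

By \eqref{one}, the irreducible inclusion $P\subset Q$ satisfies $L^2(Q)\cong\bigoplus_{a\in A}J_a$ for a finite subgroup $A$ of $G$ contained in $HK$. So $Q$ is a cocycle crossed product by $A$. The irreducible summands of $\cZ\ol\cZ$ then correspond to the irreducible representations of $A$, with the same dimensions. By \eqref{two} with $l=e$, the group $A$ is abelian. Put
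\[
U=\{(\gamma,z)\in\Gamma_A\times\cU(Q):zyz^*=\alpha_\gamma(y)\text{ for all }y\in P\}.
\]
This is a central extension of $\Gamma_A$ by $\T$ that restricts to $\wt F$, and conjugation acts on $\wt F$ as required.

By \eqref{two} and Frobenius reciprocity, $\cZ J_l\cong I\cZ$ for an invertible $Q$--$Q$ bimodule $I$. Comparing left dimensions, we see that $I$ comes from an automorphism of $Q$. The isomorphism says that an inner perturbation of this automorphism extends $\alpha_l$. Hence every $\alpha_\gamma$ extends to an automorphism $\theta$ of $Q$. The map $(\gamma',z)\mapsto(\gamma\gamma'\gamma^{-1},\theta(z))$ shows that $A$ is normal and that $U$ satisfies (ii). The factor built from $(A,U)$ before Lemma \ref{dual} is $Q$.

Finally, $\cZ_L$ is an irreducible summand of $\cZ\cX_L=L^2(Q)$. So $\cZ_L\cong L^2(Q)e_L$ for a minimal projection $e_L\in\mathcal D_L$. This defines $\rho_L$, and $\cZ_L\cong\cY_L$. Lemmas \ref{dual} and \ref{cat} now give $D_1\cong D^\vee$. The triple is admissible, because $A\subset HK$ and isomorphic planar algebras have the same modulus and the same $\dim\cP_1$.
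\end{proof}

\begin{corollary}\label{rigid}
Let $D$ be a datum.
\begin{itemize}
\item[(i)] Up to isomorphism, only finitely many data have planar algebra $\cP(D)$.
\item[(ii)] If $HK$ contains no nontrivial abelian normal subgroup of $G$, then $D$ is the only one.
\item[(iii)] If $H\cap K=\{e\}$, a Fourier triple is admissible if and only if $A=(A\cap H)(A\cap K)$ and $\rho_H,\rho_K$ are one-dimensional.
\end{itemize}
\end{corollary}

\begin{proof}
There are finitely many subgroups $A\subset HK$. Fix one, and fix lifts of its elements to $\Gamma_A$. Then $U$ is determined by a factor set with values in $\wt F$. Two such factor sets differ by a scalar $2$-cocycle of $A$, and coboundaries give isomorphic extensions. As $H^2(A,\T)$ is finite, and there are finitely many classes of $\rho_L$, we get (i). Part (ii) is the case in which only $A=\{e\}$ is possible.

For (iii), formula \eqref{order} turns $|H^\vee||K^\vee|=|H||K|$ into $|A|m_Hm_K=|A\cap H||A\cap K|$. The right side is at most $|A|$, so this equality is equivalent to the stated condition. That condition implies $A\subset HK$. Then $\cY$ is a multiple of the irreducible bimodule $\cX$ and has the same index. So $\cY$ is irreducible, and $H^\vee\cap K^\vee$ is trivial.
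\end{proof}

\section{Hyperfinite subfactors with a given planar algebra}\label{hyper}

For nonamenable $G$ we construct actions whose fixed point algebra has spectral gap. This use of Popa's spectral gap method \cite{P3} follows \cite{BV}. In place of the deformation argument given there, we use separability, in the spirit of \cite{BNP}, and the following numerical invariant.

Let $B\subset M$ be II$_1$ factors. Call $x\in M$ \emph{$B$-homogeneous of weight $r$} if there are nonzero projections $p,q\in B$ with $\tau(q)=r\tau(p)$ and an isomorphism $\theta:pBp\to qBq$ such that
\[
x=qxp,\qquad xb=\theta(b)x\quad(b\in pBp).
\]
For $0<t<1$, call $B$ \emph{$t$-graded} in $M$ if the following three conditions hold: $B'\cap M$ is a factor; the homogeneous elements with weights in $t^\Z$ span a weakly dense subspace of $M$; and some nonzero element has weight $t$.

\begin{lemma}\label{close}
Let $B$ be $s$-graded and $C$ be $t$-graded in $M$. Suppose that $\|u-\E_C(u)\|_2\le1/2$ for all $u\in\cU(B)$, and $\|u-\E_B(u)\|_2\le1/2$ for all $u\in\cU(C)$. Then $s=t$.
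\end{lemma}

\begin{proof}
We first find a $B$--$C$ bimodule of finite index in $L^2(M)$, by Christensen's averaging argument \cite{Ch}. Let $h\in\langle M,e_C\rangle$ be the element of least $\|\cdot\|_{2,\operatorname{Tr}}$ in the weakly closed convex hull of $\{ue_Cu^*:u\in\cU(B)\}$. It commutes with $B$, and it satisfies $0\le h\le1$, $\operatorname{Tr}(h)\le1$ and $\langle h\hat1,\hat1\rangle\ge3/4$. The spectral projection $z=1_{[1/8,1]}(h)$ projects onto a $B$--$C$ subbimodule of finite right dimension, and $\langle z\hat1,\hat1\rangle>1/2$.

Exchanging $B$ and $C$ and taking adjoints, we get a projection $z'$ onto a $B$--$C$ subbimodule of finite left dimension, with $\langle z'\hat1,\hat1\rangle>1/2$. So $zz'\ne0$. Its polar decomposition gives a nonzero subbimodule of finite index, and hence an irreducible one $\cK$. Let $d$ be the right dimension of $\cK$. Below, dimension means right dimension, and brackets denote closed linear spans.

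Let $x$ be $B$-homogeneous of weight $r$. The $pBp$--$C$ bimodule $p\cK$ is irreducible of dimension $\tau(p)d$. So left multiplication by $x$ is a scalar multiple of an isometry on it. If $x\cK\neq0$, then $x\cK=q[Bx\cK]$, and therefore
\begin{equation}\label{scale}
[Bx\cK]\text{ is irreducible of dimension }d/r.
\end{equation}
In the same way, if $y$ is $C$-homogeneous of weight $r$, then $[\cK yC]$ is zero or irreducible of dimension $d/r$.

We have $[M\cK]=L^2(M)q_0$ and $[\cK M]=p_0L^2(M)$ for nonzero projections $q_0\in C'\cap M$ and $p_0\in B'\cap M$. The first space is spanned by irreducible bimodules with dimensions in $ds^\Z$, and the second by irreducible bimodules with dimensions in $dt^\Z$. So their intersection $\mathcal H=p_0L^2(M)q_0$ is a direct sum of irreducible bimodules, and each irreducible subbimodule of $\mathcal H$ has dimension in $dt^\Z$.

Take a nonzero $B$-homogeneous element $x$ of weight $s$. As $B'\cap M$ is a factor, $x_0=p_0axbp_0\ne0$ for some $a,b\in B'\cap M$. This element also has weight $s$. As $M$ is a factor, $x_0\mathcal H=x_0L^2(M)q_0\ne0$. So $x_0\cK_1\ne0$ for some irreducible $\cK_1\subset\mathcal H$. By \eqref{scale}, applied to $\cK_1$, the dimensions of the irreducible subbimodules $\cK_1$ and $[Bx_0\cK_1]$ of $\mathcal H$ have ratio $s$. Hence $s\in t^\Z$. By symmetry $t\in s^\Z$, and so $s=t$.
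\end{proof}

\begin{theorem}\label{count}
Let $D=(G,H,K,E)$ be a datum. The number of isomorphism classes of subfactors of $R$ with planar algebra $\cP(D)$ is $1$ if $G$ is amenable, and $2^{\aleph_0}$ otherwise.
\end{theorem}

\begin{proof}
Existence follows from Proposition \ref{model} and Theorem \ref{forward}. Let $p_L$ be the projection of $\ell^2(G)$ onto the $L$-invariant vectors. Counting words gives
\[
\dim\cP_n=\delta^{2n}\langle(p_Kp_H)^n\delta_e,\delta_e\rangle.
\]
So the principal graph has norm $\delta\|p_Kp_H\|$, which equals $\delta$ if $G$ is amenable (compare \cite{BH}). Popa's theorem states that an extremal subfactor of $R$ whose principal graph has norm $\delta$ is determined up to isomorphism by its standard invariant (\cite{P1}, \cite[\S7]{P2}; see also \cite{To}). This settles the amenable case.

Now let $G$ be nonamenable. There are at most $2^{\aleph_0}$ subfactors of $R$, so it suffices to construct this many classes.

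\smallskip\noindent\emph{Step 1: the subfactors.}
For $0<t<1$, give $M_2(\C)$ the state with density $(1+t)^{-1}\operatorname{diag}(1,t)$. Let $\cN_1$ and $\cN_2$ be its infinite tensor powers indexed by $G$ and by $\mathbb N$, and write $\varphi$ for the product states. We use the following properties of these Powers factors \cite[\S4]{Co}. The centralizer of $\varphi$ is a hyperfinite II$_1$ factor with trivial relative commutant. Moreover, if $B_t$ denotes the centralizer in $\cN_2$, there is an isometry $v\in\cN_2$ such that $q=vv^*\in B_t$ has trace $t$ and $vB_tv^*=qB_tq$. The eigenspaces of the modular group of $\cN_2$ are $B_tv^m$ and $v^{*m}B_t$ for $m\geq0$, and they span a weakly dense subspace.

Let $R_t$ be the centralizer in $\cN_1\otimes\cN_2$, which is again a hyperfinite II$_1$ factor. Let $G$ act on it by shifting $\cN_1$. With $P_0$ as in Proposition \ref{model}, let $\Gamma$ act diagonally on $P_t=P_0\otimes R_t$. A tensor product of automorphisms is inner only if both are inner, and $F$ acts trivially on $R_t$. So this action has datum $D$. Thus
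\[
N_t=P_t^H\subset M_t=P_t\rtimes K
\]
is a hyperfinite subfactor with planar algebra $\cP(D)$. The factor $B_t$ lies in $N_t$ and commutes with the canonical unitaries $w^t_k$.

The subfactor $B_t$ is $t$-graded in $M_t$. Indeed, $B_t'\cap M_t=(P_0\otimes(\cN_1)_\varphi)\rtimes K$ is a factor. Consider the elements $(y\otimes a\otimes uv^m)w^t_k$, where $y\in P_0$, $u\in\cU(B_t)$, $m\ge0$, and $a\in\cN_1$ is an eigenvector of the modular group with the eigenvalue opposite to that of $v^m$. They are homogeneous of weight $t^m$, and nonzero ones exist for $m=1$. Together with their adjoints they span a weakly dense subspace of $M_t$.

\smallskip\noindent\emph{Step 2: spectral gap.}
As $G$ is nonamenable, there is $c_0>0$ such that
\[
\|\eta\|\le c_0\max_{l\in H\cup K}\|l\eta-\eta\|\qquad(\eta\in\ell^2(G)).
\]
The space $L^2(P_t)$ sits in
\[
L^2(R^{\otimes\Gamma_1})\otimes\ell^2(\Lambda)\otimes L^2(\cN_1)\otimes L^2(\cN_2).
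\]
This tensor product is an orthogonal sum of subspaces indexed by triples $(Y_1,\lambda,Y_2)$. Here $\lambda\in\Lambda\subset\Z[G]$, and $Y_1\subset\Gamma_1$ and $Y_2\subset G$ are the finite sets of tensor positions that are orthogonal to the scalars. Attach to the triple the union $Y\subset G$ of the image of $Y_1$, the support of $\lambda$, and $Y_2$. We obtain a decomposition $\bigoplus_Y\mathcal H_Y$ over the finite subsets of $G$, with $\gamma\mathcal H_Y=\mathcal H_{\pi(\gamma)Y}$ and $\mathcal H_\emptyset=L^2(\cN_2)$. The projection onto $\mathcal H_\emptyset$ restricts to $\E_{B_t}$ on $P_t$.

For $\xi\perp\mathcal H_\emptyset$, define $\eta_\xi\in\ell^2(G)$ by
\[
\eta_\xi(g)=\Big(\sum_{Y\ni g}\|\xi_Y\|^2/|Y|\Big)^{1/2}.
\]
The map $\xi\mapsto\eta_\xi$ is equivariant, preserves norms, and does not increase distances. Applying it to $x-\E_{B_t}(x)$, where $x$ is fixed by $H$, we obtain
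\begin{equation}\label{gap}
\|x-\E_{B_t}(x)\|_2\le c_0\max_{k\in K}\|w^t_kxw_k^{t*}-x\|_2\qquad(x\in N_t).
\end{equation}

\smallskip\noindent\emph{Step 3: separability.}
Suppose that $N_t\subset M_t$ is isomorphic to one subfactor $N\subset M$ for uncountably many $t$, and identify all these subfactors with it. As $L^2(M)$ is separable, there are $s\ne t$ among these parameters with
\[
\|w^s_k-w^t_k\|_2\le1/(4c_0)\qquad(k\in K).
\]
A unitary $u\in B_s$ lies in $N$ and commutes with the $w^s_k$. So \eqref{gap} gives $\|u-\E_{B_t}(u)\|_2\le1/2$. The same holds with $s$ and $t$ exchanged. This contradicts Lemma \ref{close}. Each isomorphism class therefore contains only countably many of the $N_t\subset M_t$, and there are $2^{\aleph_0}$ classes.
\end{proof}

\section{Two examples}\label{examples}

The dependence of the planar algebra on the $3$-cocycle, as recorded in \cite{Bu2} and \cite{BDGR}, has to include the trivializations of that cocycle over $H$ and $K$. The class in $H^3(G,\T)$ alone is not enough.

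\begin{proposition}
There is an irreducible group-type subfactor of $R$ for which $G\subset\operatorname{Out}(R)$ lifts to an action, but whose planar algebra is not $P^{BH}$ for any triple of groups.
\end{proposition}

\begin{proof}
Let $H$ and $K$ be distinct Sylow $2$-subgroups of $G=A_5$. They generate $G$ and meet trivially. Let $\sigma$ be an outer action of $G$ on $R$. Let $v:\Gamma\to PU(2)$ be given by the Pauli matrices on $H\cong(\Z/2)^2$, and be trivial on $K$. Put $\alpha_\gamma=\sigma_{\pi(\gamma)}\otimes\Ad v_\gamma$ on $R\otimes M_2(\C)$. The group generated modulo inner automorphisms is $G$, and $\sigma\otimes\mathrm{id}$ lifts it.

Let $\wt\Gamma$ be the pullback of $U(2)\to PU(2)$ along $v$. Then $\wt F$ is the restriction of $\wt\Gamma$ to $F$, with $\Gamma$ acting by conjugation. If the datum were split, $F$ would lift to a normal subgroup of $\wt\Gamma$. The quotient would be a central extension of $G$ that is nonabelian over $H$ and abelian over $K$. This is impossible, since $H$ and $K$ are conjugate. So the datum is not split. By Corollary \ref{rigid}(ii), no split datum has the same planar algebra.
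\end{proof}

A continuum of amenable standard invariants of index $8$ is obtained in \cite{NP} by varying the group. Varying $E$ instead keeps the graphs fixed.

\begin{proposition}
There are continuum many pairwise nonisomorphic irreducible amenable subfactor planar algebras of index $6$ that have the same principal graph and the same dual principal graph.
\end{proposition}

\begin{proof}
Let $H\cong\Z/2$ and $K\cong\Z/3$ be generated by the rotations of $\mathbb R^3$
\[
(x,y,z)\mapsto(x,1-y,-z),\qquad(x,y,z)\mapsto(y,z,x).
\]
They generate a subgroup $G$ of $\Z^3\rtimes A_4$, which is amenable. Their axes are disjoint, so $G$ is infinite. The point group $A_4$ acts irreducibly, so the translations in $G$ form a lattice. As $A_4$ preserves orientation, $H_3(G,\Q)=\Q$.

After tensoring with $\Q$, the two middle terms of \eqref{res} are projective. So $H_1(G,\Lambda)\otimes\Q\cong H_3(G,\Q)=\Q$. By Remark \ref{ext} there are continuum many classes $E$. The automorphism group of the triple $(G,H,K)$ is finite. By Corollary \ref{rigid}(i), we obtain continuum many planar algebras. They are irreducible, and they are amenable by the proof of Theorem \ref{count}.

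We check that the graphs do not depend on $E$. By Frobenius reciprocity, the bimodules $\ol\cX_HJ_g\cX_K$ are irreducible and are indexed by the double cosets $HgK$. These are the odd vertices. The bimodules $\ol\cX_HJ_g\cX_H$ are disjoint for different double cosets $HgH$. The endomorphism algebra of such a bimodule has dimension $|H\cap gHg^{-1}|\le3$, so it is commutative. The bimodule is therefore a sum of $|H\cap gHg^{-1}|$ inequivalent irreducibles. These are the even vertices. For each such summand $\mathcal W$, Frobenius reciprocity gives
\[
\mathcal W\,\ol\cX_H\cX_K\cong\bigoplus_{Hg'\subset HgH}\ol\cX_HJ_{g'}\cX_K.
\]
Nothing in this description involves $E$. Exchanging $H$ and $K$ gives the dual graph.
\end{proof}

\begin{thebibliography}{BDGR}

\bibitem[Bi]{Bi} D. Bisch, \emph{A note on intermediate subfactors}, Pacific J. Math. 163 (1994).

\bibitem[BDG]{BDG} D. Bisch, P. Das and S. K. Ghosh, \emph{The planar algebra of group-type subfactors}, J. Funct. Anal. 257 (2009); arXiv:0807.4134.

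\bibitem[BDG2]{BDG2} D. Bisch, P. Das and S. K. Ghosh, \emph{The planar algebra of diagonal subfactors}, arXiv:0811.1084.

\bibitem[BDGR]{BDGR} D. Bisch, P. Das, S. K. Ghosh and N. Rakshit, \emph{Tube algebra of group-type subfactors}, arXiv:1701.00097.

\bibitem[BH]{BH} D. Bisch and U. Haagerup, \emph{Composition of subfactors: new examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).

\bibitem[BNP]{BNP} D. Bisch, R. Nicoar\u{a} and S. Popa, \emph{Continuous families of hyperfinite subfactors with the same standard invariant}, Internat. J. Math. 18 (2007).

\bibitem[BV]{BV} A. Brothier and S. Vaes, \emph{Families of hyperfinite subfactors with the same standard invariant and prescribed fundamental group}, arXiv:1309.5354.

\bibitem[Bu1]{Bu1} R. D. Burstein, \emph{Automorphisms of the bipartite graph planar algebra}, J. Funct. Anal. 259 (2010).

\bibitem[Bu2]{Bu2} R. D. Burstein, \emph{Group-type subfactors and Hadamard matrices}, arXiv:0811.1265.

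\bibitem[CHJP]{CHJP} Q. Chen, R. Hern\'andez Palomares, C. Jones and D. Penneys, \emph{Q-system completion for C$^*$ 2-categories}, J. Funct. Anal. 283 (2022).

\bibitem[Ch]{Ch} E. Christensen, \emph{Subalgebras of a finite algebra}, Math. Ann. 243 (1979).

\bibitem[Co]{Co} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem[DGG]{DGG} P. Das, S. K. Ghosh and V. P. Gupta, \emph{Perturbations of planar algebras}, Math. Scand. 114 (2014).

\bibitem[GM]{GM} C. Galindo and Y. Morales, \emph{A five-term exact sequence for Kac cohomology}, Algebra Number Theory 13 (2019).

\bibitem[IK]{IK} M. Izumi and H. Kosaki, \emph{Kac algebras arising from composition of subfactors: general theory and classification}, Mem. Amer. Math. Soc. 158 (2002).

\bibitem[J1]{J1} V. F. R. Jones, \emph{Actions of finite groups on the hyperfinite type II$_1$ factor}, Mem. Amer. Math. Soc. 28 (1980).

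\bibitem[J2]{J2} V. F. R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[J3]{J3} V. F. R. Jones, \emph{The planar algebra of a bipartite graph}, Knots in Hellas '98, World Scientific, 2000.

\bibitem[KLS]{KLS} V. Kodiyalam, Z. Landau and V. S. Sunder, \emph{The planar algebra associated to a Kac algebra}, Proc. Indian Acad. Sci. Math. Sci. 113 (2003).

\bibitem[Ma]{Ma} A. Masuoka, \emph{More homological approach to composition of subfactors}, J. Math. Sci. Univ. Tokyo 10 (2003).

\bibitem[Mu]{Mu} M. M\"uger, \emph{From subfactors to categories and topology I}, J. Pure Appl. Algebra 180 (2003).

\bibitem[Na]{Na} D. Naidu, \emph{Categorical Morita equivalence for group-theoretical categories}, arXiv:math/0605530.

\bibitem[NP]{NP} R. Nicoar\u{a} and S. Popa, \emph{Rigidity phenomena for weighted graphs of commuting-square subfactors}, arXiv:2612.02129.

\bibitem[PiPo]{PiPo} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

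\bibitem[P1]{P1} S. Popa, \emph{Classification of amenable subfactors of type II}, Acta Math. 172 (1994).

\bibitem[P2]{P2} S. Popa, \emph{Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T}, Doc. Math. 4 (1999).

\bibitem[P3]{P3} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008).

\bibitem[Su]{Su} C. E. Sutherland, \emph{Cohomology and extensions of von Neumann algebras II}, Publ. Res. Inst. Math. Sci. 16 (1980).

\bibitem[To]{To} R. Tomatsu, \emph{Centrally free actions of amenable C$^*$-tensor categories on von Neumann algebras}, Comm. Math. Phys. 383 (2021).

\bibitem[Ur]{Ur} B. Uribe, \emph{On the classification of pointed fusion categories up to weak Morita equivalence}, arXiv:1511.05522.

\end{thebibliography}

\end{document}
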